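\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\zz}{{\tt 0}}
\newcommand{\oo}{{\tt 1}}
\newcommand{\xx}{{\tt x}}
\newcommand{\yy}{{\tt y}}

\begin{document}
\title{The Unique Decipherability Problem for Finite Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical unique decipherability problem asks whether two different
products of given words can be equal. In this paper we settle the
corresponding problem for products of finite sets of words, raised by
Choffrut and Karhum\"aki. In contrast with the case of words, it is
undecidable, even for two sets over a binary alphabet. So is the question
of whether two finite sets $X,Y$ satisfy $X^k=Y^k$ for some $k\geq 1$. Both
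results rest on a representation theorem: the length-preserving relations
among finitely many matrices, whose entries are finite sets of nonempty
words, are exactly the relations among some finite sets of binary words.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots,X_t$ be elements of a semigroup. For a nonempty sequence
of indices $u=i_1i_2\cdots i_k$, write $X_u=X_{i_1}X_{i_2}\cdots X_{i_k}$.
The $X_i$ form a {\it code} if $X_u=X_v$ holds only when $u=v$. When the
$X_i$ are words, this property can be tested by the algorithm of Sardinas
and Patterson \cite{SP}.

Sets of words also form a semigroup, under the product
$XY=\{xy : x\in X,\ y\in Y\}$. The {\it unique decipherability problem for
finite languages} asks:

\begin{quote}
Given finite sets of words $X_1,X_2,\ldots,X_t$, do they form a code?
\end{quote}

The difficulty is that sets cannot be cancelled, since a product may hide
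some of the words in its factors.

\begin{example}
Let $\Sigma=\{\zz,\oo\}$, let
$X=\Sigma\cup\Sigma^2\cup\Sigma^4\cup\Sigma^5$, and let
$Y=X\cup\{{\tt 010}\}$. Both $X^2$ and $Y^2$ consist of all words with
length between $2$ and $10$. Hence $X,Y$ do not form a code.
\end{example}

Earlier work bearing on the problem is of three kinds.

\begin{itemize}
\item {\it Decidable cases.} Choffrut and Karhum\"aki \cite{CK} posed the
problem and solved several special cases. One is the case where every word
contains exactly one occurrence of a specified letter. They also showed how
to decide, for finite unary languages, whether $X^k=Y^k$ for some $k\geq1$.

\item {\it Other semigroups.} Karhum\"aki and Saarela \cite{KS} proved that
the problem is undecidable if the $X_i$ may be arbitrary regular languages.
It is also undecidable for pairs of words and for $3\times3$ integer
matrices; see Cassaigne and Nicolas \cite{CN} for these results and their
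history.

\item {\it Infinite systems of relations.} Karhum\"aki and Lisovik \cite{KL}
showed that one cannot decide whether two finite substitutions agree on
every word of $ab^*c$, and Kunc \cite{K1} improved this to $a^*b$. There the
question is whether {\it all} relations in a given family hold, while ours
is whether {\it some} relation holds.
\end{itemize}

To our knowledge the problem for finite languages has remained open, even
with no restriction on $t$. We prove that it is undecidable for $t=2$, in
each of the following situations:

\begin{itemize}
\item[(i)] all words are binary, and each contains one or two $\oo$'s
(Theorem~\ref{twoones});
\item[(ii)] all words are binary, their number is bounded by an absolute
constant, and the two sets differ in just one word (Theorem~\ref{fixed}).
\end{itemize}

The number of sets is the least possible, since a single finite set is a
code exactly when it contains a nonempty word. In (i), ``one or two'' cannot
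be replaced by ``one'', by the result of \cite{CK}. The construction for
(ii) also shows that the equal powers problem is undecidable over two
letters. We obtain all of this from a general way to turn matrices into
sets (Theorem~\ref{main}), which also characterizes the finitely generated
semigroups of finite sets of nonempty words (Theorem~\ref{char}).

The idea comes from the work of Kao, Shallit, and Xu \cite{KSX} on the
Frobenius problem in a free monoid. They study sets
$S=\Sigma^m\cup(\Sigma^n-T)$ with $m<n<2m$. Take a word of length $n+jm$,
and look at its windows of length $n$ that start at multiples of $m$. If
even one window lies outside $T$, the word is in $S^*$: that window serves
as a factor, and $\Sigma^m$ covers what lies to its left in one phase and
what lies to its right in another. Thus $S^*$ absorbs every such word that
has a local error, and $T$ is chosen so that the error-free words spell out
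the successive values of a counter. We build a finite set $F$ that behaves
in this way for the paths of an arbitrary graph. The additional properties
we need are that absorbing an error leaves the {\it number} of factors
unchanged, and that products involving the words of $F$ itself are absorbed
too.

Adding words to swallow unintended products is also a feature of Kunc's
solution of Conway's problem \cite{K2}, and of its treatment by Jeandel and
Ollinger \cite{JO}.

\section{Absorbing the errors}
\label{absorb}

Fix an integer $d\geq1$, a finite alphabet $\Gamma$ whose letters are
positive integers, and a finite nonempty set $W\subseteq\Gamma^+$. An
{\it offset} is an integer $p$ with $|p|\leq3d$. We single out three
disjoint sets of offsets:
$$Q=\{0,1,\ldots,d-1\},\qquad L=\{-d,d\},\qquad R=\{r : d<|r|\leq3d\}.$$

For offsets $p,q$ and a word $w=a_1a_2\cdots a_n\in\Gamma^+$, define the
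binary word
$$[p,w,q]=\zz^{4d-p}\,\oo^{a_1}\,\zz^{8d}\,\oo^{a_2}\,\zz^{8d}\cdots
\zz^{8d}\,\oo^{a_n}\,\zz^{4d+q}.$$
An offset records where a run of $\zz$'s has been cut. (The words
$\oo^{t-i-1}\zz\oo^{i+1}$ of \cite{KSX} store information in the same way.)
In a product $[p,w,q][p',w',q']$, the run of $\zz$'s containing the cut has
length $8d+q-p'$. Hence
\begin{equation}
[p,w,q]\,[q,w',q']=[p,ww',q'],
\label{glue}
\end{equation}
and a cut can be moved within its run:
\begin{equation}
[p,w,q]\,[p',w',q']=[p,w,r]\,[l,w',q']
\qquad\text{for all offsets $r,l$ with } r-l=q-p'.
\label{slide}
\end{equation}
We regard a cut with $q\neq p'$ as an error.

\begin{lemma}
If $[p,w,q]=[p_1,w_1,q_1]\cdots[p_k,w_k,q_k]$, then $p_1=p$, $q_k=q$,
$w=w_1\cdots w_k$, and $q_i=p_{i+1}$ for $1\leq i<k$. In particular, the
word $[p,w,q]$ determines $p$, $w$, and $q$.
\label{decode}
\end{lemma}

\begin{proof}
Every factor begins and ends with $\zz$, so comparing the maximal runs of
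$\oo$'s gives $w=w_1\cdots w_k$. The first and last runs of $\zz$'s give
$p_1=p$ and $q_k=q$. All other runs of $\zz$'s on the left have length $8d$,
so $8d+q_i-p_{i+1}=8d$.
\end{proof}

Call a word {\it clean} if it equals $[p,w,q]$ for some $p,q\in Q$ and
$w\in\Gamma^+$. Define
\begin{eqnarray*}
S&=&\{[p,w,q] : w\in W,\ p\in Q \text{ and } q\in Q\},\\
F&=&\{[p,w,q] : w\in W,\ p\in L \text{ or } q\in R\},
\end{eqnarray*}
where $p$ and $q$ range over offsets. Both sets are finite. We first show
that $F^+$ omits the clean words.

\begin{lemma}
No clean word belongs to $F^+$.
\label{omit}
\end{lemma}

\begin{proof}
Suppose $[p,w,q]=[p_1,w_1,q_1]\cdots[p_k,w_k,q_k]$, with $p,q\in Q$ and all
factors in $F$. By Lemma~\ref{decode} we have $p_1=p\notin L$, and so
$q_1\in R$. Then $p_2=q_1\notin L$, and so $q_2\in R$. Continuing, we get
$q=q_k\in R$, which contradicts $q\in Q$.
\end{proof}

The next lemma says that an error can be absorbed, and that the absorption
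spreads in both directions.

\begin{lemma}
\
\begin{itemize}
\item[(a)] If $x=[p,w,q]$ and $y=[p',w',q']$ are in $S$ and $q\neq p'$,
then $xy\in F^2$.
\item[(b)] $SF\cup FS\subseteq F^2$.
\item[(c)] $S^iF^jS^k\subseteq F^{i+j+k}$ for all $i,k\geq0$ and $j\geq1$.
\end{itemize}
\label{spread}
\end{lemma}

\begin{proof}
First we claim that every integer $D$ with $0<|D|\leq4d$ can be written as
$r-l$ with $r\in R$ and $l\in L$. Since $R=-R$ and $L=-L$, we may assume
$D>0$. Take $l=d$ if $D\leq2d$, and $l=-d$ otherwise. In both cases
$d<l+D\leq3d$, which proves the claim.

We prove (a) and (b) together. Let $x=[p,w,q]$ and $y=[p',w',q']$ be in
$S\cup F$, with at least one of them in $S$. Then $q$ or $p'$ lies in $Q$,
so $|q-p'|\leq4d$.

Suppose $q\neq p'$. Write $q-p'=r-l$ as in the claim. By (\ref{slide}) we
have $xy=[p,w,r][l,w',q']$, and both factors are in $F$. This proves (a),
and one case of (b).

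Now suppose $q=p'$, so that this offset lies in $Q$. If $y\in F$, then
$q'\in R$, because $p'\notin L$. For any $r\in R$ we get
$xy=[p,w,r][r,w',q']\in F^2$. If $x\in F$, then $p\in L$, because
$q\notin R$. For any $l\in L$ we get $xy=[p,w,l][l,w',q']\in F^2$. This
proves (b).

Part (c) follows by applying (b) a total of $i+k$ times.
\end{proof}

\section{Representation results}

By a {\it word matrix} we mean a square matrix whose entries are finite,
possibly empty, subsets of $\Gamma^+$. We index the rows and columns by $Q$,
and multiply by the rule
$$(MN)(p,q)=\bigcup_{s\in Q}M(p,s)\,N(s,q).$$
A word matrix $M$ can be viewed as a directed graph, with an edge from $p$
to $q$ labeled $w$ for each $w\in M(p,q)$. The $(p,q)$ entry of
$M_1\cdots M_k$ then consists of the labels of the $k$-edge paths from $p$
to $q$ whose $i$th edge belongs to $M_i$ for each $i$.

Let $\langle M\rangle=\{[p,w,q] : p,q\in Q,\ w\in M(p,q)\}$. If $k\geq1$ and
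all entries of $M$ are contained in $W^k$, define
$$\Phi_k(M)=F^k\cup\langle M\rangle.$$

\begin{theorem}
Let $j,k\geq1$, and let $M$ and $N$ be word matrices with entries contained
in $W^j$ and $W^k$, respectively. Then
\begin{itemize}
\item[(a)] $\Phi_j(M)\,\Phi_k(N)=\Phi_{j+k}(MN)$;
\item[(b)] $\Phi_j(M)=\Phi_k(N)$ if and only if $j=k$ and $M=N$.
\end{itemize}
\label{main}
\end{theorem}

\begin{proof}
(a) By (\ref{glue}), using the offset $0$ at the inner cuts, we have
$\langle M\rangle\subseteq S^j$ and $\langle N\rangle\subseteq S^k$. So
Lemma~\ref{spread}(c) shows that $\langle M\rangle F^k$ and
$F^j\langle N\rangle$ are contained in $F^{j+k}$. Therefore
$$\Phi_j(M)\,\Phi_k(N)=F^{j+k}\cup\langle M\rangle\langle N\rangle.$$
Let $x=[p,w,q]\in\langle M\rangle$ and $y=[p',w',q']\in\langle N\rangle$.
If $q\neq p'$, apply Lemma~\ref{spread}(a) to the last factor of $x$ and the
first factor of $y$. This gives
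$xy\in S^{j-1}F^2S^{k-1}\subseteq F^{j+k}$. By (\ref{glue}), the products
with $q=p'$ are exactly the words of $\langle MN\rangle$.

(b) By Lemma~\ref{omit}, the clean words of $\Phi_j(M)$ form the set
$\langle M\rangle$, and the remaining words form $F^j$. The first set
determines $M$, by Lemma~\ref{decode}. The length of a shortest word in the
second determines $j$.
\end{proof}

\begin{corollary}
Let $M_1,\ldots,M_t$ be $d\times d$ word matrices with entries contained in
$W$, and let $X_i=F\cup\langle M_i\rangle$. Then each $X_i$ is a set of at
most $(6d+1)^2|W|$ binary words, and
$$X_u=X_v\quad\Longleftrightarrow\quad |u|=|v|\ \text{ and }\ M_u=M_v.$$
\label{transfer}
\end{corollary}

\begin{proof}
There are $6d+1$ offsets, which gives the bound. By Theorem~\ref{main}(a) we
have $X_u=\Phi_{|u|}(M_u)$. Now use Theorem~\ref{main}(b).
\end{proof}

\begin{example}
Take $d=2$ and $W=\Gamma=\{1\}$. Then $F$ consists of the words
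$\zz^{8-p}\oo\zz^{8+q}$ with $|p|,|q|\leq6$ such that $|p|=2$ or $|q|\geq3$.
The two $2\times2$ permutation matrices give
$$X=F\cup\{\zz^8\oo\zz^8,\ \zz^7\oo\zz^9\},\qquad
Y=F\cup\{\zz^8\oo\zz^9,\ \zz^7\oo\zz^8\}.$$
A typical error is absorbed as
$(\zz^8\oo\zz^8)(\zz^7\oo\zz^9)=(\zz^8\oo\zz^5)(\zz^{10}\oo\zz^9)$. Two
products of $X$'s and $Y$'s are equal exactly when they have the same number
of factors and their numbers of $Y$'s have the same parity.
\end{example}

Some condition on lengths is unavoidable in Corollary~\ref{transfer}, and we
now show that it is the only obstruction. A {\it length function} on a
semigroup is a map $\lambda$ to the positive integers such that
$\lambda(xy)=\lambda(x)+\lambda(y)$.

\begin{theorem}
For a finitely generated semigroup $T$, the following are equivalent:
\begin{itemize}
\item[(a)] $T$ is isomorphic to a semigroup of nonempty finite subsets of
$\{\zz,\oo\}^+$;
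\item[(b)] $T$ is isomorphic to a semigroup of nonempty finite subsets of
$\Gamma^+$, for some $\Gamma$;
\item[(c)] $T$ has a length function and is isomorphic to a semigroup of
word matrices.
\end{itemize}
\label{char}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). For (b) $\implies$ (c), use $1\times1$ matrices,
and let $\lambda(X)$ be the length of a shortest word of $X$.

(c) $\implies$ (a): Let $T$ be generated by the word matrices
$M_1,\ldots,M_t$, and let $m=\max_i\lambda(M_i)$. Replacing each letter $a$
by $a^m$ in all entries gives an isomorphic semigroup. So we may assume that
every word in $M_i$ has length at least $\lambda(M_i)$. Choose $n\geq1$
bounding the lengths of all these words, and let
$W=\Gamma\cup\Gamma^2\cup\cdots\cup\Gamma^n$. Then the entries of $M_i$ are
contained in $W^{\lambda(M_i)}$, and hence the entries of every $M\in T$ are
contained in $W^{\lambda(M)}$. By Theorem~\ref{main}, the map
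$M\mapsto\Phi_{\lambda(M)}(M)$ is an injective morphism.
\end{proof}

\section{Words with at most two 1's}

In this section we take $\Gamma$ to be unary. A {\it number matrix} is a
square matrix whose entries are finite sets of non-negative integers. Number
matrices multiply like word matrices, with addition in place of
concatenation.

\begin{theorem}
Given number matrices $M_1,\ldots,M_t$ of the same size, we can compute
finite sets
$$X_1,\ldots,X_t\ \subseteq\ \zz^+\oo\zz^+\ \cup\ \zz^+\oo\zz^+\oo\zz^+$$
such that $X_u=X_v$ if and only if $|u|=|v|$ and $M_u=M_v$.
\label{number}
\end{theorem}

\begin{proof}
Let $m\geq1$ bound all the integers in the $M_i$. The idea is to keep a
remainder modulo $m$ in the index, and record only the carries. For a number
matrix $M$, define $\widehat M$, with indices $(p,i)$ where $0\leq i<m$, by
$$\widehat M((p,i),(q,j))=
\{c\geq0 : i+n=cm+j\text{ for some }n\in M(p,q)\}.$$
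Adding $n$ and then $n'$ gives the same remainder and the same total carry
as adding $n+n'$. Hence $\widehat{MN}=\widehat M\widehat N$. Also, $M$ can
be read off from the rows $(p,0)$ of $\widehat M$.

The entries of $\widehat M_1,\ldots,\widehat M_t$ are subsets of $\{0,1\}$.
Let $a$ denote the letter $1$, and replace each integer $c$ in these matrices
by the word $a^{c+1}$. In a product of $k$ of them, this replaces each $c$
by $a^{c+k}$. So two products of the same length are equal after the
replacement if and only if they were equal before. Now apply
Corollary~\ref{transfer} with $W=\{a,aa\}$.
\end{proof}

Number matrices can record words. For $w\in\{\zz,\oo\}^*$, let $P(w)$ be the
set of positions of the $\oo$'s in $w$, and put
$$E(w)=\begin{pmatrix}\{|w|\}&P(w)\\ \emptyset&\{0\}\end{pmatrix}.$$
Since $P(ww')=P(w)\cup(|w|+P(w'))$, we have $E(ww')=E(w)E(w')$, and clearly
$E$ is injective. For a tuple of words, let $E(w_1,\ldots,w_n)$ be the block
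diagonal matrix with blocks $E(w_1),\ldots,E(w_n)$.

\begin{corollary}
For every $n\geq1$, the direct product of $n$ copies of $\{\zz,\oo\}^*$
embeds in the monoid of finite binary languages.
\end{corollary}

\begin{proof}
The direct product is generated by the $2n$ tuples of total length $1$, and
equal products of these generators have the same number of factors. Apply
Theorem~\ref{number} to their images under $E$, and send the identity to
$\{\epsilon\}$.
\end{proof}

Direct products of free monoids are the customary source of undecidability
for problems about codes; compare \cite{CN,KS}. We use the following result
of Cassaigne and Nicolas \cite{CN}: {\it it is undecidable whether $13$ given
elements of $\{\zz,\oo\}^*\times\{\zz,\oo\}^*$ form a code.} The use of block
matrices to reduce the number of generators, and the passage to relations of
equal length, are standard devices that can also be found there.

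\begin{theorem}
It is undecidable whether two given finite subsets of
$\zz^+\oo\zz^+\cup\zz^+\oo\zz^+\oo\zz^+$ form a code.
\label{twoones}
\end{theorem}

\begin{proof}
Let $z_0,\ldots,z_{12}$ be pairs of binary words, and let
$z_\epsilon=(\epsilon,\epsilon)$. Define an injective morphism $\kappa$ from
sequences of indices to $\{\xx,\yy\}^*$ by $\kappa(i)=\xx^i\yy$ for
$0\leq i\leq11$ and $\kappa(12)=\xx^{12}$. Every word over $\{\xx,\yy\}$ can
be written uniquely as $\kappa(\alpha)\xx^i$ with $0\leq i\leq11$.

We decode with a deterministic transducer on the states $0,\ldots,11$. On
$\yy$, it goes from $i$ to $0$ and outputs $i$. On $\xx$, it goes from $i<11$
to $i+1$ with empty output, and from $11$ to $0$ with output $12$. Thus,
started in state $0$ on the input $\kappa(\alpha)\xx^i$, it outputs $\alpha$
and ends in state $i$.

For $c\in\{\xx,\yy\}$, let $M_c$ be the following number matrix, made of
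$4\times4$ blocks. If $c$ takes $i$ to $j$ with output $\alpha$, then block
$(i,j)$ is $E(z_\alpha)$. All other entries are empty. By induction, the same
description holds for $M_u$ for every nonempty input $u$. Let $X_\xx,X_\yy$
be the sets given by Theorem~\ref{number}. We claim that they form a code if
and only if the $z_i$ do.

Suppose the $z_i$ form a code. Then $z_\alpha$ determines $\alpha$. (This
includes the empty sequence, since $z_\alpha=z_\epsilon$ implies
$z_\alpha=z_{\alpha\alpha}$.) If $u=\kappa(\alpha)\xx^i$, then block row $0$
of $M_u$ determines $i$ and $z_\alpha$, and hence $u$. So $X_\xx,X_\yy$ form
a code.

Conversely, suppose $z_\alpha=z_\beta$ with $\alpha\neq\beta$. Put
$u=\yy\kappa(\alpha)$ and $v=\yy\kappa(\beta)$, so that $u\neq v$. Since
$\yy$ takes every state to $0$, we have $M_u=M_v$. There is a letter $c$ with
$ucv\neq vcu$: if one of $u,v$ is a prefix of the other, choose $c$ different
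from the next letter of the longer word, and otherwise choose any $c$. The
words $ucv$ and $vcu$ have the same length and the same matrix. Hence
$X_{ucv}=X_{vcu}$.
\end{proof}

\noindent{\it Remark.} It is easy to see why the case of a single $\oo$,
treated in \cite{CK}, is different. There a word of $X_u$ is described by
$|u|+1$ bounded run lengths, and a finite automaton reading $u$ alongside
these lengths can test membership. By closure under complement and
projection, a finite automaton reading $u$ and $v$ in parallel can test
whether $X_u=X_v$.

\begin{example}
Two finite languages can generate a semigroup whose growth is neither
polynomial nor exponential. Let
$$M_\xx=\begin{pmatrix}\{0\}&\emptyset&\emptyset\\
\emptyset&\{1\}&\emptyset\\ \emptyset&\emptyset&\{0\}\end{pmatrix},\qquad
M_\yy=\begin{pmatrix}\{0\}&\{0\}&\emptyset\\
\emptyset&\emptyset&\{0\}\\ \emptyset&\emptyset&\{0\}\end{pmatrix}.$$
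For $u=\xx^{n_0}\yy\xx^{n_1}\cdots\yy\xx^{n_j}$ with $j\geq1$, the entries of
$M_u$ above the diagonal are $\{n_j\}$, $\{n_1,\ldots,n_{j-1}\}$, and
$\{n_0\}$, and the others do not depend on $u$. So, up to a polynomial
factor, the number of distinct sets $X_u$ with $|u|=k$ is the number of sets
of positive integers with sum less than $k$. By the classical estimates for
partitions, this is $2^{\Theta(\sqrt k)}$.
\end{example}

\section{Equal powers and a fixed number of words}

We now use larger alphabets $\Gamma$ to construct two sets that either form
a code or have equal powers. The counter of \cite{KSX} is replaced by a
counter machine, and errors are detected by the number of edges in a path.
Detecting errors in a computation by comparing lengths goes back to Ibarra
\cite{I}. The tests of type (1) below are modeled on those used for weighted
automata by Almagor, Boker, and Kupferman \cite{ABK}.

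A {\it two-counter machine} has finitely many states and moves. No move
leaves a halting state. Every other state is left either by one move, which
increments a counter, or by two moves, one of which decrements a counter if
it is positive, while the other checks that the same counter is zero. By
Minsky \cite{M}, there is such a machine $\cal U$ for which
$$K=\{n\geq0 : {\cal U}\text{ halts when started with counters }(n,0)\}$$
is complete among the recursively enumerable sets. We fix $\cal U$.

Add a new initial state $s_0$ and two moves leaving it. The move $\ell$
increments the first counter and stays in $s_0$. The move $g$ goes to the
initial state of $\cal U$ and leaves the counters unchanged. Let $A$ be the
set of all moves. Given $n$, let $\rho$ be the sequence $\ell^ng$, followed
by the moves that $\cal U$ makes from $(n,0)$. Thus $\rho$ is finite if and
only if $n\in K$.

For $u\in A^*$, let $c_i(u)$ be the number of increments minus the number of
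decrements of counter $i$ in $u$. Let $\nu_s(u)$ be the number of moves of
$u$ entering the state $s$, minus the number leaving it, plus $1$ if $s=s_0$.
A {\it guard} is a pair $(a,f)$ of one of the following forms:
\begin{itemize}
\item $a$ is a move leaving $s$, and $f=1-\nu_s$;
\item $a$ decrements counter $i$, and $f=1-c_i$;
\item $a$ checks that counter $i$ is zero, and $f=c_i$.
\end{itemize}
In each case $f(\epsilon)\in\{0,1\}$, and appending a move $b$ changes $f$ by
an amount $\delta_f(b)\in\{-1,0,1\}$ that depends only on $f$ and $b$.

If $u$ is a prefix of $\rho$, then $c_i(u)$ is the value of counter $i$ after
$u$, and $\nu_s(u)$ is $1$ for the current state and $0$ for the others.
Hence, for such $u$,
\begin{equation}
\text{$a$ can be executed after $u$}\quad\Longleftrightarrow\quad
f(u)\leq0\text{ for every guard }(a,f).
\label{guards}
\end{equation}

Let $\Gamma=A\cup\{\#,\flat\}$, with its letters numbered in any way, and let
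$H=\#\flat^{2n+2}\#$. For a finite or infinite word $u$ over $A$, let
$\overline u$ be obtained by repeating each letter four times. The
{\it excess} of a path is its number of edges, minus half the number of
letters other than $\flat$ in its label. Excess is additive along paths.

We build a graph called the {\it checker}, with three special vertices
$\iota$, $\sigma$, and $\tau$. Each item below uses its own new vertices
$v,v'$, with a separate $v$ for each guard. Whenever we add a path or cycle,
its inner vertices are new, and its label is divided in some fixed way into
nonempty labels for its edges.

\begin{itemize}
\item[(1)] For each guard $(a,f)$, add an edge $\iota\xrightarrow{H}v$. For
each $b\in A$, add a cycle at $v$ with label $b^4$ and $2+\delta_f(b)$ edges.
Add a path from $v$ to $\sigma$ with label $a^4$ and $2+f(\epsilon)$ edges.

\item[(2)] Add the five edges
$$\iota\xrightarrow{\#\flat\flat}v,\qquad v\xrightarrow{\flat\flat}v,\qquad
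v\xrightarrow{\#}v',\qquad v'\xrightarrow{\ell^4}v',\qquad
v'\xrightarrow{g^4}\sigma.$$

\item[(3)] Add the three edges
$$\iota\xrightarrow{\#}v,\qquad v\xrightarrow{\flat}v,\qquad
v\xrightarrow{\#\ell^{4n+4}}\sigma.$$

\item[(4)] For each $b\in A$, add the edges $\sigma\xrightarrow{b^4}\sigma$
and $\sigma\xrightarrow{b^4}\tau$. Each has excess $-1$.
\end{itemize}

A {\it test} is a path from $\iota$ to $\sigma$ using the edges in (1), (2),
or (3). Its label has the form $\#\flat^i\#\overline w$ with $w\in A^+$.

\begin{lemma}
Let $u$ be a finite prefix of $\rho$, and let $a\in A$.
\begin{itemize}
\item[(a)] If $ua$ is a prefix of $\rho$, then every test with label
$H\overline{ua}$ has excess at most $0$.
\item[(b)] Otherwise, some test with label $H\overline{ua}$ has excess
between $1$ and $|u|+n+1$.
\end{itemize}
\label{tests}
\end{lemma}

\begin{proof}
We list the tests with label $H\overline{ua}$. Item (1) gives one test for
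each guard $(a,f)$, and its excess is $f(u)$. Item (2) gives a test exactly
when $ua=\ell^jg$ for some $j$. It reads $H$ with $n+2$ edges and then uses
$j+1$ edges of excess $-1$, so its excess is $n-j$. Item (3) gives a test
exactly when $ua=\ell^{n+1}$. It has $2n+4$ edges and $4n+6$ letters other
than $\flat$, so its excess is $1$.

Suppose $ua$ is a prefix of $\rho$. Tests of type (1) have excess at most $0$
by (\ref{guards}). A test of type (2) has $j=n$, and there is no test of type
(3). This proves (a).

Now suppose $ua$ is not a prefix of $\rho$. If $a$ cannot be executed after
$u$, then by (\ref{guards}) some guard $(a,f)$ has $1\leq f(u)\leq|u|+1$. If
$a$ can be executed, then the current state is $s_0$, because $\cal U$ is
deterministic. So either $ua=\ell^jg$ with $j<n$, or $ua=\ell^{n+1}$, and we
use (2) or (3), respectively.
\end{proof}

We can now prove the result of this section.

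\begin{theorem}
There is a constant $C$ with the following property. Given $n\geq0$, we can
compute sets $X\subset Y$ of at most $C$ nonempty binary words, with
$|Y-X|=1$, such that
\begin{itemize}
\item[(a)] if $n\in K$, then $X^k=Y^k$ for all sufficiently large $k$;
\item[(b)] if $n\notin K$, then $X,Y$ form a code.
\end{itemize}
\label{fixed}
\end{theorem}

\begin{proof}
Take a second copy of the checker, reverse all its edges and their labels,
and exchange the names $\iota$ and $\tau$. This mirror copy also leads from
$\iota$ to $\tau$. Join the two copies at $\iota$ and $\tau$ only. Next, at
each of $\iota$ and $\tau$ and for each $a\in A$, add a cycle of two edges,
both labeled $aa$. We call these cycles and their edges {\it plain}. Let
$M_\xx$ be the word matrix of the resulting graph, and let $M_\yy$ be
obtained by adding one more edge
$$e:\quad\iota\xrightarrow{H}\tau.$$
The plain edges and $e$ have excess $0$. Since $H$ is a palindrome, both
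graphs are symmetric under reversal.

Let $W$ be the set of edge labels, and let $X=X_\xx$ and $Y=X_\yy$ be given
by Corollary~\ref{transfer}. The numbers of vertices and edges do not depend
on $n$, which gives the constant $C$. The set $Y-X$ consists of the word
$[\iota,H,\tau]$.

\medskip

(a) Let $h=|\rho|$ and $m=2h+n+2$, and suppose $k>4m$. By
Corollary~\ref{transfer}, it suffices to show that $M_\xx^k=M_\yy^k$. So
consider a path of $k$ edges that uses $e$. We must find one with the same
ends, label, and number of edges that avoids $e$.

Only plain edges can precede or follow $e$ in a path. Hence $e$ occurs once,
and has at least $2m$ plain edges on one side. By symmetry we may assume that
they come after $e$. Then $e$ is followed by $m$ complete plain cycles, with
label $\overline w$ for some $w\in A^m$. Let $ua$, with $a\in A$, be the
shortest prefix of $w$ that is not a prefix of $\rho$. Then $|u|\leq h$. By
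Lemma~\ref{tests}(b), there is a test with label $H\overline{ua}$ and excess
$j$, where $1\leq j\leq h+n+1$.

Since $|ua|+j\leq m$, the word $w$ has at least $j$ letters after $ua$. Extend
the test over the next $j$ of them, using $j-1$ loops at $\sigma$ and then an
edge to $\tau$. We get a path from $\iota$ to $\tau$ with excess $0$. It has
the same label as $e$ followed by the first $|ua|+j$ plain cycles. As the
excesses agree, it also has the same number of edges. Substituting it for
that part of the original path removes $e$.

\medskip

(b) Now $\rho$ is infinite. By Corollary~\ref{transfer}, it suffices to show
that $M_u\neq M_v$ for distinct $u,v\in\{\xx,\yy\}^k$. We may assume that,
for some $i$, the $i$th letter of $u$ is $\yy$ and the $i$th letter of $v$ is
$\xx$.

Let $B_j$ be the prefix of $\overline\rho$ of length $2j$. It labels a path
of $j$ plain edges starting at $\tau$, and its reversal $\widetilde B_j$
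labels a path of $j$ plain edges ending at $\iota$. Hence
$$z=\widetilde B_{i-1}\,H\,B_{k-i}$$
labels a path of $k$ edges whose $i$th edge is $e$ and whose other edges are
plain. Let $p$ and $q$ be its ends. Then $z\in M_u(p,q)$.

Consider any path from $p$ to $q$ with label $z$ and $k$ edges. Its excess is
$0$. It consists of plain edges, then a passage from $\iota$ to $\tau$, and
then plain edges again. So the passage has excess $0$.

Suppose the passage goes through the checker. It then consists of a test and
at least one edge of type (4). Since $z$ contains just two $\#$'s, the label
of the test is $H\overline w$, where $\overline w$ is a prefix of $B_{k-i}$.
Thus $w$ is a prefix of $\rho$. By Lemma~\ref{tests}(a), the passage has
excess at most $-1$, a contradiction. The same argument, applied to the
reversed path, rules out the mirror copy.

So the passage is $e$. The plain edges before it spell $\widetilde B_{i-1}$,
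and therefore $e$ is the $i$th edge. But the $i$th factor of $M_v$ is $M_\xx$,
which does not contain $e$. Hence $z\notin M_v(p,q)$.
\end{proof}

\begin{corollary}
For pairs $X,Y$ of sets of at most $C$ binary words:
\begin{itemize}
\item[(a)] deciding whether $X,Y$ form a code is $\Pi^0_1$-complete;
\item[(b)] deciding whether $X^k=Y^k$ for some $k\geq1$ is
$\Sigma^0_1$-complete, and the least such $k$ is not bounded by any
computable function of the length of the longest word;
\item[(c)] it is undecidable whether the semigroup generated by $X$ and $Y$
is free, and whether it is cancellative.
\end{itemize}
\end{corollary}

\begin{proof}
Any single relation between finite sets can be checked, so the pairs that are
not codes, and the pairs with equal powers, are recursively enumerable.
Hardness in (a) and (b) follows from Theorem~\ref{fixed}. A computable bound
on $k$ would give an algorithm for (b).

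For (c), take $X$ and $Y$ as in Theorem~\ref{fixed}. If $n\notin K$, the
semigroup is free, and so cancellative. If $n\in K$, then for large $k$ we
have $X^k\subseteq X^{k-1}Y\subseteq Y^k=X^k$. Thus $X^{k-1}X=X^{k-1}Y$ with
$X\neq Y$, and the semigroup is neither cancellative nor free.
\end{proof}

\section{Conclusion}

Apart from the need for a length function, finite sets of nonempty words
generate the same semigroups as matrices of such sets. As a consequence,
unique decipherability is undecidable for two finite languages. We have not
tried to make the constant $C$ small, and its least possible value is unknown
to us. We also do not know whether the problem is decidable when all words
have one of two lengths, as in \cite{KSX}, or whether
Corollary~\ref{transfer} has an analogue for matrices whose entries may
contain the empty word.

\end{document}
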